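\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage[numbers,sort]{natbib}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{noitemsep,topsep=2pt}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tM}{\tilde{\mathcal{M}}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\hQ}{\hat{Q}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{A Short Proof of Budget Additivity in Prediction Markets}
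\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A prediction market is \emph{budget additive} if two traders who share a belief, and
who act optimally one after the other, together make a trade that is optimal for their
pooled budget. Devanur, Dud\'ik, Huang and Pennock proved that this holds for every
cost-function-based market satisfying their \emph{acute angles} condition. We give a
short, self-contained proof of their theorem. It rests on the observation that the
price after an optimal trade is a Bregman projection onto a copy of the outcome polytope
contracted towards the belief. Using the amount of contraction as the parameter, in place
of the budget, removes the need to construct the path of optimal prices. The proof covers
all cost functions allowed in the original theorem, and it does not require the initial
state to be arbitrage-free.
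\end{abstract}

\section{INTRODUCTION}

Suppose that a prediction market sells contracts on the winner of a tournament, and that
two traders agree that the contracts are mispriced. Each can afford to lose \$100, which
is too little to correct the prices. The first makes the best trade she can afford, and
then the second does the same. Would they have moved the market further by pooling their
money? If so, the market's forecast depends on how wealth happens to be divided among
people who hold the same opinion.

\citet{DDHP15} studied this question for market makers that price securities by a convex
cost function. They called a market \emph{budget additive} when pooling makes no
difference, and showed that the property can fail for the quadratic cost with only three
outcomes. Their main theorem says that a geometric condition, \emph{acute angles}, implies
budget additivity. They verified the condition for several families of markets, including
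independent questions priced by logarithmic market scoring rules.

Their proof builds a candidate path of prices from pieces of curves called Bregman
perpendiculars, proves additivity along the path, and then shows that the path accounts
for every budget. The last step is delicate, because one price vector can be optimal for a
whole interval of budgets. It requires one-sided continuity of the endpoints of these
intervals, which rests on a continuity and compactness theorem for perpendiculars. The
proof also needs uniqueness of optimal prices, obtained by Fenchel duality, and a separate
analysis of zero budgets \citep[Appendices B, C, F and H]{DDHP15}. We know of no other proof.

Our contribution is a proof without these steps. It consists of two first-order optimality
conditions and about a page of further argument, and it imports only textbook convex
analysis. It also gives slightly more. The full version of \citep{DDHP15} repairs the
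conference version by assuming that the initial state is arbitrage-free. We prove the
theorem without that assumption.

\head{Proof overview and techniques.}
Let $\M$ be the convex hull of the payoff vectors and $\mu$ the common belief. For a set
$S\subseteq\M$, consider its contraction $S_t=t\mu+(1-t)S$. The outcomes in which a trader
loses her entire budget span a face $T$ of $\M$, the \emph{tight face}. Apart from a
degenerate case at budget zero, a feasible trade is optimal exactly when its final price
lies in $T_t$ for some $t$. That price is then the Bregman projection of the starting
state onto $\M_t$.

Acute angles imply that contracting faces hold on to projections: if the current price
lies in $F_s$ for a face $F$, then its projection onto a smaller polytope $\M_t$ lies in
$F_t$. To prove this, we take the last parameter at which the contracted face is as close
to the current state as the contracted polytope, and apply acute angles once to go a little
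further. The only continuity involved is that of a minimum value over a compact set.

Now let two consecutive trades have tight faces $T$ and $T'$. The final price lies in some
$T'_t$, and by the previous paragraph it also lies in $T_t$. So it lies in $(T\cap T')_t$.
Since $T\cap T'$ is the tight face of the combined trade, that trade is optimal. We read
$t$ off the given trade, so we never need to know which budgets correspond to which
prices.

\head{Other related work.}
The model, witness cones and perpendiculars come from \citep{DDHP15}. So do the ideas that
the relevant faces should shrink as trading proceeds, that displacements in a witness cone
can be summed, and that budgets add at a common tight outcome. What is new here is the
reduction to projections onto $\M_t$ and the argument it permits.
Cost-function market makers were developed in \citep{Hanson07,ChenP07,ACV11}, and the form
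of budget constraint is due to \citet{FS12}. It is well known that projecting onto $\M$
itself describes optimal arbitrage; see \citet{KDLB16}. To compute that projection, they
adapt an algorithm of \citet{KLS15}, which contracts the polytope to keep gradients
bounded. \citet{GNR24} characterize the polytopes for which the Euclidean projection of
every ray from the origin stays in each face it enters. Their argument uses the piecewise
linearity of that projection, which is not available here. Related conditions for monotone
active sets appear in linear complementarity \citep{PC85} and for the lasso \citep{EHJT04}.
We use none of these results.

\section{PRELIMINARIES}

\head{Securities, prices and utilities.}
There are $n$ securities. An outcome is identified with its vector of payoffs, and the
outcomes form a finite non-empty set $\Omega\subseteq\R^n$. A \emph{belief} is a vector of
expected payoffs, that is, a point $\mu$ of the polytope $\M\coloneqq\conv\Omega$. The
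market maker is given by a convex differentiable \emph{cost function} $C:\R^n\to\R$. In a
\emph{state} $q\in\R^n$, it quotes the prices $p(q)\coloneqq\nabla C(q)$. A trader who
moves the state from $q$ to $q'$ has, at the payoff vector $\nu\in\R^n$, the utility
\[
  U(q',\nu;q)\coloneqq(q'-q)\cdot\nu-C(q')+C(q).
\]
This is an affine function of $\nu$ with gradient $q'-q$. It satisfies
\begin{gather}
  U(q',\nu;q_0)=U(q,\nu;q_0)+U(q',\nu;q), \label{eq:path}\\
  U(q',p(q);q)\le 0\le U(q',p(q');q). \label{eq:grad}
\end{gather}
The first relation is called \emph{path independence}. The second says that $C$ lies above
its tangent planes at $q$ and $q'$.

\head{Budget constraints.}
Given an initial state $q_0$ and a budget $B\ge0$, a state $q$ is \emph{feasible for
$(B;q_0)$} if $U(q,\omega;q_0)\ge-B$ for all $\omega\in\Omega$. The same inequality then
holds on all of $\M$. For a fixed belief $\mu$, we write $\hQ(B;q_0)$ for the set of
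maximizers of $U(q,\mu;q_0)$ among the feasible states $q$.

\head{Faces and contractions.}
We write $\aff$ for the affine hull and $\ri$ for the relative interior. A \emph{face} is
either the empty set or the set of minimizers over $\M$ of a linear function.\footnote{In
\citep{DDHP15}, a face $F$ is represented by the set of outcomes $X=F\cap\Omega$. Since
$F=\conv X$, the two have the same affine hull, witness cone and perpendiculars.}
Every point of a face $F$ lies in $\ri G$ for some face $G\subseteq F$, and no face other
than $\M$ meets $\ri\M$. The \emph{witness cone} of a non-empty face $F$ is
\[
  \K(F)\coloneqq\{u\in\R^n:\ u\cdot(w-z)\ge0\text{ for all }z\in F,\ w\in\M\}.
\]
It is closed under addition, and for $u\in\K(F)$ the function $w\mapsto u\cdot w$ is
constant on each translate of $\aff F$.

The \emph{contractions} of a set $S\subseteq\M$ towards the belief are
\[
  S_t\coloneqq\{t\mu+(1-t)z:\ z\in S\}\quad\text{for }0\le t<1,
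  \qquad S_1\coloneqq\{\mu\}.
\]
The second convention applies even when $S$ is empty. For $t<1$, the map
$z\mapsto t\mu+(1-t)z$ is an affine bijection of $\R^n$, so it respects intersections and
relative interiors.

\section{CHARACTERIZING OPTIMAL TRADES}

Let $q$ be feasible for $(B;q_0)$. Its \emph{tight face} is
\[
  T\coloneqq\{z\in\M:\ U(q,z;q_0)=-B\}.
\]
If $T$ is non-empty, it is the set of minimizers of $z\mapsto(q-q_0)\cdot z$ over $\M$.
Thus $T$ is indeed a face, and $q\in q_0+\K(T)$ when $T\ne\emptyset$.

The next lemma is the optimality condition of \citet{John48} for our problem. It is a
variant of the KKT lemma in \citep[Lemma 3.1]{DDHP15} that remains valid at budget zero.
Appendix~\ref{app:opt} proves it directly.

\begin{lemma}[Optimal trades]
\label{lem:trade}
Let $q$ be feasible for $(B;q_0)$, with tight face $T$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $q\in\hQ(B;q_0)$, then $p(q)\in T_t$ for some $t\in[0,1]$.
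\item If $p(q)\in T_t$ for some $t\in(0,1]$, then $q\in\hQ(B;q_0)$.
\end{enumerate}
\end{lemma}

We will apply part (a) to two consecutive trades, and part (b) to their combination, to
obtain the following property.

\begin{definition}[Budget additivity \citep{DDHP15}]
\label{def:add}
The market is \emph{budget additive} on $\M'\subseteq\M$ if, whenever $\mu\in\M'$,
$p(q_0)\in\M'$, $B,B'\ge0$, $q\in\hQ(B;q_0)$ and $q'\in\hQ(B';q)$, we have
\[
  p(q),\,p(q')\in\M'\qquad\text{and}\qquad q'\in\hQ(B+B';q_0).
\]
\end{definition}

Appendix C.1 of \citep{DDHP15} weakens this definition by admitting only
\emph{arbitrage-free} initial states, meaning those with $q_0\in\hQ(0;q_0)$. We keep the
stronger definition.

\section{BREGMAN DIVERGENCE AND PROJECTIONS}

Let $C^*(\nu)\coloneqq\sup_q[q\cdot\nu-C(q)]$ be the convex conjugate of $C$, and let
$\dom C^*$ be the set where it is finite. The \emph{Bregman divergence} is
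$D(q,\nu)\coloneqq C(q)+C^*(\nu)-q\cdot\nu$. It is convex in $\nu$, and for any states $q,r$,
\begin{equation}
\label{eq:shift}
  D(q,\nu)=D(r,\nu)+U(r,\nu;q).
\end{equation}
A \emph{projection} of $q$ onto a set is a minimizer of $D(q,\cdot)$ over that set.

\head{Convex analysis.}
We use three standard facts from \citet{Rockafellar70}.
\begin{enumerate}[label=(R\arabic*)]
\item $D(q,\nu)\ge0$, with equality if and only if $\nu=p(q)$. The subdifferential of $C^*$
  at $\nu$ is $\{r:\ p(r)=\nu\}$ (Theorems 23.5 and 25.1).
\item The restriction of $C^*$ to $\ri\dom C^*$ is continuous and, because $C$ is
  differentiable on $\R^n$, strictly convex (Theorems 10.1 and 26.3).
\item Let $h$ be a proper convex function and $P$ a polytope that meets $\ri\dom h$. A
  point $\nu\in P$ minimizes $h$ over $P$ if and only if it minimizes $w\mapsto u\cdot w$
  over $P$ for some subgradient $u$ of $h$ at $\nu$ (Theorem 27.4).
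\end{enumerate}

\head{Assumptions on the cost function.}
As in \citep{DDHP15}, we assume that $\ri\M\subseteq\ri\dom C^*$, and we set
\[
  \tM\coloneqq
  \begin{cases}
    \M&\text{if }\M\subseteq\ri\dom C^*,\\
    \ri\M&\text{otherwise.}
  \end{cases}
\]
(That paper also assumes that $C^*$ is finite on $\M$, which we do not need.) In both cases
$\tM\subseteq\ri\dom C^*$. By (R2), $D(q,\cdot)$ is continuous on $\tM$, and $q$ has a
unique projection onto each non-empty compact convex subset of $\tM$.

From now on, $\mu\in\tM$. A convex combination of points of $\M$ with positive weight on a
point of $\ri\M$ lies in $\ri\M$, so
\begin{equation}
\label{eq:inside}
  \M_t\subseteq\tM\qquad\text{for }0<t\le1.
\end{equation}

\head{Projections onto contractions.}
Witness cones certify projections onto $\M_t$. This is (R3) in our notation, as we check in
Appendix~\ref{app:opt}.

\begin{lemma}[Projections]
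\label{lem:proj}
Let $q$ be a state, $F$ a face, $0\le t<1$ and $\nu\in F_t$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\nu=p(r)$ for some $r\in q+\K(F)$, then $\nu$ is a projection of $q$ onto $\M_t$.
\item The converse holds if $\nu\in\ri F_t$.
\end{enumerate}
\end{lemma}

\head{Perpendiculars.}
Let $F$ be a non-empty face with $\mu\notin\aff F$, and pick any $a\in F$. The parallel
spaces $H(\lambda)\coloneqq\aff F+\lambda(\mu-a)$, for $\lambda\in\R$, partition
$\aff(F\cup\{\mu\})$. Let $q$ be a state whose price lies in one of them. The
\emph{$\mu$-perpendicular to $F$ at $q$} consists of the points of $\ri\dom C^*$ that are
projections of $q$ onto some $H(\lambda)$. Its points are ordered by $\lambda$, and we
denote this order by $\preceq$. Perpendiculars are linked to contractions by the identity
\begin{equation}
\label{eq:slices}
  H(t)=\aff F_t\qquad\text{for }0\le t<1,
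\end{equation}
which holds because both sides are the translate of $\aff F$ through $t\mu+(1-t)a$.

\section{BUDGET ADDITIVITY}

We can now state the hypothesis and the theorem of \citet[Definition 5.1 and Theorem
5.2]{DDHP15}.

\begin{definition}
\label{def:acute}
\emph{Acute angles} hold for a face $F$ if the following is true whenever $\mu\in\tM$,
$p(q)\in\tM$ and the $\mu$-perpendicular to $F$ at $q$ is defined: each of its points
$\nu'\succeq p(q)$ is the price vector of some state in $q+\K(F)$.
\end{definition}

\begin{theorem}
\label{thm:main}
A market in which acute angles hold for all faces is budget additive on $\tM$.
\end{theorem}

The next example shows that the theorem covers initial states that are not arbitrage-free.

\begin{example}
Let $\Omega=\{0,1\}$ and $C(q)=\frac12\dist(q,[-1,0])^2$. The price map is non-decreasing
and onto $\R$, so acute angles hold and $\tM=[0,1]$. The state $q_0=-1$ has price
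$0\in\tM$. The move from $-1$ to $0$ costs nothing and pays $\omega$, so
$q_0\notin\hQ(0;q_0)$ for every belief $\mu>0$.
\end{example}

\subsection{Proof of Theorem~\ref{thm:main}}

Fix $\mu\in\tM$. Acute angles are used only in Part 1, which does not involve budgets.

\head{Part 1: Projections stay in a contracting face.}
We prove the following claim.
\begin{quote}
\emph{Let $F$ be a face, $0<t<1$ and $0\le s\le t$. If $p(q)\in F_s\cap\tM$, then the
projection of $q$ onto $\M_t$ lies in $F_t$.}
\end{quote}
We may assume that $F\ne\M$. Then $\M_\tau\subseteq\tM$ for all $\tau\in[s,t]$. For
$\tau>0$ this is \eqref{eq:inside}. If $s=0$, then $\tM$ contains the point
$p(q)\in F$, which is outside $\ri\M$, so $\tM=\M$.

It follows that $D(q,\tau\mu+(1-\tau)z)$ is uniformly continuous in
$(\tau,z)\in[s,t]\times\M$. Hence, for each non-empty compact $S\subseteq\M$, the function
\[
  d_S(\tau)\coloneqq\min_{\nu\in S_\tau}D(q,\nu)
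\]
is continuous on $[s,t]$. We set $d_\emptyset\coloneqq\infty$. Since
$d_F(s)=0=d_{\M}(s)$, there is a largest $\sigma\in[s,t]$ with
$d_F(\sigma)=d_{\M}(\sigma)$. The unique projection $\nu$ of $q$ onto $\M_\sigma$ lies in
$F_\sigma$, so it suffices to show that $\sigma=t$.

Suppose that $\sigma<t$. Let $G\subseteq F$ be the face with $\nu\in\ri G_\sigma$. By
Lemma~\ref{lem:proj}(b),
\begin{equation}
\label{eq:r}
  \nu=p(r)\quad\text{for some }r\in q+\K(G).
\end{equation}
Let $E\coloneqq G\setminus\ri G$. The uniqueness of $\nu$ gives $d_G(\sigma)<d_E(\sigma)$,
so by continuity $d_G(\tau)<d_E(\tau)$ for some $\tau\in(\sigma,t]$. The projection $\nu'$
of $q$ onto $G_\tau$ therefore lies in $\ri G_\tau$. A local minimum of a convex function
is global, so $\nu'$ minimizes $D(q,\cdot)$ over all of $\aff G_\tau$. On this translate of
$\aff G$, the functions $D(q,\cdot)$ and $D(r,\cdot)$ differ by a constant, by
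\eqref{eq:shift} and \eqref{eq:r}. Thus $\nu'$ is also a projection of $r$ onto
$\aff G_\tau$. We deduce that
\begin{equation}
\label{eq:rprime}
  \nu'=p(r')\quad\text{for some }r'\in r+\K(G).
\end{equation}
Indeed, both $p(r)=\nu$ and $\nu'$ lie in $\tM$. If $\mu\notin\aff G$, then
\eqref{eq:slices} places $\nu'$ on the $\mu$-perpendicular to $G$ at $r$, with
$\nu'\succeq p(r)$ because $\tau>\sigma$, and acute angles give \eqref{eq:rprime}. If
$\mu\in\aff G$, then $\aff G_\tau=\aff G$ contains $p(r)$, so $\nu'=p(r)$ by (R1) and we
take $r'=r$.

By \eqref{eq:r} and \eqref{eq:rprime}, $r'\in q+\K(G)$. Lemma~\ref{lem:proj}(a) now shows
that $\nu'$ is the projection of $q$ onto $\M_\tau$. As $\nu'\in F_\tau$, we get
$d_F(\tau)=d_{\M}(\tau)$, contradicting the choice of $\sigma$. This proves the claim.

\head{Part 2: Prices stay in $\tM$.}
Let $p(q_0)\in\tM$, $q\in\hQ(B;q_0)$ and $q'\in\hQ(B';q)$, and let $T$ and $T'$ be the tight
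faces of these two trades. By Lemma~\ref{lem:trade}(a), there are $s,t\in[0,1]$ with
\[
  p(q)\in T_s\qquad\text{and}\qquad p(q')\in T'_t.
\]
If $s>0$, then $p(q)\in\tM$ by \eqref{eq:inside}. If $s=0$, then $p(q)\in T$, and
\eqref{eq:shift} gives $D(q_0,p(q))=U(q,p(q);q_0)=-B\le0$. So $p(q)=p(q_0)\in\tM$ by (R1).
The same argument for the second trade gives $p(q')\in\tM$.

\head{Part 3: The combined trade is optimal.}
By path independence, $q'$ is feasible for $(B+B';q_0)$, with tight face $T\cap T'$. Let
$V\coloneqq U(q',\mu;q)$. We have $V\ge0$, because the second trader could have stayed at
$q$. If $B'=0$, then $q'$ is feasible for $(B;q_0)$ and at least as good as $q$, so it is
optimal. If $t=1$, then $p(q')=\mu$ and Lemma~\ref{lem:trade}(b) applies.

So assume that $B'>0$ and $t<1$. The affine function $U(q',\cdot\,;q)$ equals $V$ at $\mu$,
is at least $-B'$ on $\M$, and equals $-B'$ on $T'$. Together with \eqref{eq:grad}, this
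yields
\[
  sV-(1-s)B'\;\le\;U(q',p(q);q)\;\le\;0\;\le\;U(q',p(q');q)\;=\;tV-(1-t)B'.
\]
Hence $s\le B'/(V+B')\le t$. In particular, $s\le t$ and $t>0$.

Since $q'\in q+\K(T')$, Lemma~\ref{lem:proj}(a) shows that $p(q')$ is the projection of $q$
onto $\M_t$. Since $p(q)\in T_s\cap\tM$, Part 1 places this projection in $T_t$. Therefore
\[
  p(q')\in T_t\cap T'_t=(T\cap T')_t,
\]
and Lemma~\ref{lem:trade}(b) gives $q'\in\hQ(B+B';q_0)$. \qed

\appendix

\section{OPTIMALITY CONDITIONS}
\label{app:opt}

\begin{proof}[Proof of Lemma~\ref{lem:trade}]
(a) The union of the sets $T_t$ over $t\in[0,1]$ is the polytope $\conv(T\cup\{\mu\})$. If
it does not contain $p(q)$, then some vector $v$ satisfies $v\cdot(w-p(q))>0$ for all
$w\in T\cup\{\mu\}$. The gradient of $U(\cdot,w;q_0)$ at $q$ is $w-p(q)$. So a small step
from $q$ in the direction $v$ increases the utility at $\mu$ and at every outcome in $T$.
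The finitely many other outcomes have slack, so a small enough step is feasible. This
contradicts the optimality of $q$.

(b) Let $r$ be feasible for $(B;q_0)$. By path independence, we must show that
$U(r,\mu;q)\le0$. If $t=1$, this is \eqref{eq:grad}. Otherwise $p(q)=t\mu+(1-t)z$ with
$z\in T$, and $U(r,z;q)=U(r,z;q_0)+B\ge0$. By \eqref{eq:grad},
\[
  0\ge U(r,p(q);q)=t\,U(r,\mu;q)+(1-t)\,U(r,z;q)\ge t\,U(r,\mu;q),
\]
and we divide by $t>0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:proj}]
Write $\nu=t\mu+(1-t)z$ with $z\in F$. We apply (R3) to $h=D(q,\cdot)$ and $P=\M_t$, which
contains the point $\mu\in\ri\dom h$. By (R1), the subgradients of $h$ at $\nu$ are the
vectors $r-q$ with $p(r)=\nu$. So $\nu$ is a projection of $q$ onto $\M_t$ if and only if,
for some such $r$, the function $w\mapsto(r-q)\cdot w$ is minimized over $\M_t$ at $\nu$, or
equivalently, over $\M$ at $z$. This holds if $r-q\in\K(F)$, which proves (a). For (b), we
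have $z\in\ri F$. A linear function minimized over $\M$ at such a point is constant on $F$,
so $r-q\in\K(F)$.
\end{proof}

\end{document}
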